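\documentclass[pra,12pt,tightenlines,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bbm}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\finis}{\hfill$\square$}

\begin{document}

\title{Nearest Separable States and Optimal Entanglement Witnesses for Pure States of Arbitrary Schmidt Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hilbert-Schmidt measure of entanglement, the nearest separable state and the optimal witness for every bipartite pure state, also with white noise up to an explicit level. For Schmidt rank $r$ they are given exactly by a projection onto the $r\times r$ completely positive matrices, which we solve in closed form on an explicit region in every rank. For $r\le4$ the nearest state with positive partial transpose is separable at every noise level. For each $r\ge5$ there are pure states for which it is bound entangled. We also prove that the measure never increases under deterministic LOCC conversions between pure states of any rank, although it can increase on average.
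\end{abstract}

\keywords{entanglement measure, entanglement witness, Hilbert-Schmidt distance, bound entanglement, completely positive matrix, LOCC}

\maketitle

\section{Introduction}

The separable states of a bipartite quantum system form a convex set, and a state can be called the more entangled the farther it lies from this set. The Hilbert-Schmidt distance \cite{witte99,ozawa00} is attractive here because it links quantification to detection: the nearest separable state defines an entanglement witness, and the violation of this witness equals the distance \cite{bnt02}. Bertlmann, Durstberger, Hiesmayr and Krammer \cite{bdhk05} turned this link into a test for a proposed nearest state and used it to solve the isotropic states (see also Ref.~\cite{bk07}). For general states there are numerical methods \cite{psw20,zhu26} and approximation algorithms \cite{jwx26}, but exact results remain rare.

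This is so even for pure states. Witte and Trucks \cite{witte99} solved a range of pure two-qubit states and conjectured the answer for the others. Verstraete, Dehaene and De Moor \cite{vdm02} gave a candidate which, if it is positive, is the nearest state with positive partial transpose (PPT). To our knowledge the strongest result so far is that of Pandya \cite{pandya}, for Schmidt rank two. He proved the conjecture of Ref.~\cite{witte99}, showed that the nearest PPT state is separable in any ambient dimension, and proved monotonicity under deterministic local operations and classical communication (LOCC). He leaves open whether the nearest PPT state is separable at higher rank, and whether monotonicity holds on average.

In this article we treat arbitrary Schmidt rank and answer both questions. Sect.~\ref{secdef} fixes the notation. In Sect.~\ref{secconn} we reduce the problem exactly to completely positive matrices and prove deterministic monotonicity in every rank. Sect.~\ref{secexpl} contains closed formulas, with the isotropic states as a special case, and a pure state whose measure grows on average. In Sect.~\ref{secfour} we show that the nearest PPT state is separable up to Schmidt rank four, and in Sect.~\ref{secfive} that this fails from rank five on.

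\section{Concepts and Definitions}\label{secdef}

\subsection{Hilbert-Schmidt Measure and Optimal Witness}

We work on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, with $n=d_Ad_B$, the scalar product $\langle A,B\rangle=\Tr A^\dagger B$ and the corresponding norm. If $S$ is the set of separable states, the \emph{Hilbert-Schmidt measure} is
\begin{equation}
D(\rho)=\min_{\omega\in S}\|\omega-\rho\|=\|\rho_0-\rho\| .
\end{equation}
The nearest separable state $\rho_0$ is unique. By the Lemma of Ref.~\cite{bdhk05}, a state $\rho_0\in S$ is the nearest one if and only if
\begin{equation}\label{test}
\langle \rho_0-\rho,\ \omega-\rho_0\rangle\ge0\qquad\forall\,\omega\in S .
\end{equation}
The same test applies to any closed convex set. For entangled $\rho$ the \emph{optimal witness} is
\begin{equation}\label{aopt}
A_{opt}=\frac{\rho_0-\rho-\langle\rho_0,\rho_0-\rho\rangle\id}{D(\rho)} .
\end{equation}
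Optimality is meant in the geometric sense of Refs.~\cite{bnt02,bdhk05}, not in that of Ref.~\cite{lewenstein00}.

We write $\Gamma$ for partial transposition. Separable states are PPT \cite{peres96}, and entangled PPT states are bound entangled \cite{horodecki98}. A witness is \emph{indecomposable} if it is negative on some PPT state.

\subsection{Pure States with White Noise}

We consider the states
\begin{equation}
\rho_\alpha=\alpha\Psi+\frac{1-\alpha}{n}\id,\qquad \Psi=\ket\psi\bra\psi,\qquad \ket\psi=\sum_{i=1}^r s_i\ket{ii},\qquad 0\le\alpha\le1,
\end{equation}
where $s_1\ge\dots\ge s_r\ge0$ and $\sum_i s_i^2=1$. The isotropic states have $r=d_A=d_B$ and equal $s_i$. Every state $\omega$ satisfies
\begin{equation}\label{shift}
\|\omega-\rho_\alpha\|^2=\|\omega-\alpha\Psi\|^2-\frac{(1-\alpha)^2}{n} .
\end{equation}
Two noise regimes will be separated by
\begin{equation}
\alpha_0=\frac{2}{1+(\sum_i s_i)^2}\le1 .
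\end{equation}

\subsection{Completely Positive Matrices}

Let $e$ be the all-ones vector, $J=ee^T$, and $e_i$ the basis vectors. For vectors and real matrices, $\ge0$ is meant entrywise, while $\succeq0$ means positive semidefinite. We write $\diag\,M$ for the diagonal part of $M$, and $t_+=\max(t,0)$.

A real symmetric $r\times r$ matrix $M$ is \emph{completely positive}, $M\in{\rm CP}_r$, if it is a sum of matrices $vv^T$ with $v\ge0$. It is \emph{doubly nonnegative}, $M\in{\rm DNN}_r$, if $M\succeq0$ and $M\ge0$. We use three standard facts \cite{maxfield62,berman03}.
\begin{itemize}
\item Both sets are closed convex cones, and ${\rm CP}_r={\rm DNN}_r$ for $r\le4$.
\item The dual cone of ${\rm CP}_r$ consists of the \emph{copositive} matrices, for which $v^TWv\ge0$ whenever $v\ge0$.
\item The dual cone of ${\rm DNN}_r$ consists of the sums $Z+N$ with $Z\succeq0$, $N\ge0$ and $\diag\,N=0$.
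\end{itemize}

To a matrix $M$ we assign the operator
\begin{equation}
\sigma(M)=\sum_{i,j}M_{ij}\ket{ii}\bra{jj}+\sum_{i\ne j}M_{ij}\ket{ij}\bra{ij},\qquad \Tr\sigma(M)=e^TMe .
\end{equation}
If $M\in{\rm DNN}_r$, then $\sigma(M)$ is positive and PPT. If $M\in{\rm CP}_r$, it is separable, because $\sigma(vv^T)$ is the average over all phases of the projector onto $\ket\phi\ket{\bar\phi}$, where $\ket\phi=\sum_j\sqrt{v_j}\,e^{i\theta_j}\ket j$. This correspondence is known from mixtures of Dicke states \cite{yu16,tura18}; see also Ref.~\cite{johnston19}. Finally, we define the strictly convex function
\begin{equation}\label{deff}
f(M)=\|\sigma(M)-\alpha\Psi\|^2=\sum_{i,j}(M_{ij}-\alpha s_is_j)^2+\sum_{i\ne j}M_{ij}^2 .
\end{equation}
Its unconstrained minimizer is
\begin{equation}\label{M0}
M^0=\tfrac\alpha2\big(ss^T+\diag(s_i^2)\big)\in{\rm CP}_r,\qquad e^TM^0e=\alpha/\alpha_0 .
\end{equation}

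\section{Connection Between Hilbert-Schmidt Measure and Completely Positive Matrices}\label{secconn}

\subsection{The Nearest Separable State}

Symmetry alone leaves the populations of $\ket{ij}$ in $\rho_0$ independent of the coherences between $\ket{ii}$ and $\ket{jj}$ \cite{pandya}. The following theorem shows that they are equal.
\begin{quote}
\textbf{Theorem 1.} Let $\alpha_0\le\alpha\le1$, and let $M$ minimize $f$ on $\{M\in{\rm CP}_r:\ e^TMe\le1\}$. Then $e^TMe=1$, and in all ambient dimensions
\begin{equation}
\rho_0=\sigma(M),\qquad D(\rho_\alpha)^2=f(M)-\frac{(1-\alpha)^2}{n} .
\end{equation}
If $\rho_\alpha$ is entangled, its optimal witness is
\begin{equation}\label{witness}
A_{opt}=\frac{\sigma(M)-\alpha\Psi+\mu\id}{D(\rho_\alpha)},\qquad \mu=\alpha\, s^TMs-\|\sigma(M)\|^2\ge0 .
\end{equation}
\end{quote}
\emph{Proof.} If $e^TMe<1$, then $M$ minimizes $f$ on the whole cone. This gives $M=M^0$, contradicting Eq.~(\ref{M0}). So $e^TMe=1$. The Karush-Kuhn-Tucker (KKT) conditions provide a multiplier $\mu\ge0$ such that
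\begin{equation}\label{W}
W=2M-\diag\,M-\alpha ss^T+\mu J\quad\mbox{is copositive},\qquad \langle W,M\rangle=0 .
\end{equation}
Put $A=\sigma(M)-\alpha\Psi+\mu\id$. Then $\langle A,\sigma(M)\rangle=\langle W,M\rangle=0$, which gives the stated value of $\mu$. The operators $A$ and $\sigma(M)-\rho_\alpha$ differ by a multiple of $\id$. By Eq.~(\ref{test}) it therefore suffices to show that $A$ is nonnegative on product vectors.

Take unit vectors $u,w$ and write $u_iw_i=|v_i|e^{i\theta_i}=v_i$ for $i\le r$. Choose the global phase so that $\sum_i s_iv_i\ge0$, and set $c_i=({\rm Re}\,v_i)_+$. Then
\begin{equation}\label{two}
|\langle\psi|u\otimes w\rangle|\le s\cdot c,\qquad e\cdot c\le\sum_i|u_i||w_i|\le1 .
\end{equation}
We have $|u_iw_j|^2+|u_jw_i|^2\ge2|v_i||v_j|$ and $1+\cos(\theta_i-\theta_j)\ge2(\cos\theta_i)_+(\cos\theta_j)_+$. Since $M\ge0$, these give
\begin{align}
\bra{u\otimes w}\sigma(M)\ket{u\otimes w}
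&\ge\sum_iM_{ii}|v_i|^2+\sum_{i\ne j}M_{ij}|v_i||v_j|\big(1+\cos(\theta_i-\theta_j)\big)\nonumber\\
&\ge c^T(2M-\diag\,M)\,c .
\end{align}
Together with Eq.~(\ref{two}) and $\mu\ge0$ we obtain $\bra{u\otimes w}A\ket{u\otimes w}\ge c^TWc\ge0$. The formulas for $D$ and $A_{opt}$ follow from Eqs.~(\ref{shift}) and (\ref{aopt}). \finis

\emph{Remark.} The theorem covers every pure state, and it shows that $D(\Psi)$ does not depend on the ambient dimensions.

\subsection{Monotonicity Under LOCC}

The Hilbert-Schmidt norm is not contractive under quantum channels \cite{ozawa00}, so the usual monotonicity argument for distance measures is not available. We use the conditions (\ref{W}) instead.
\begin{quote}
\textbf{Theorem 2.} $D(\Psi)$ is a Schur concave function of $p_i=s_i^2$. Consequently, if a pure state $\Psi$ can be converted into a pure state $\Psi'$ by deterministic LOCC, then $D(\Psi)\ge D(\Psi')$.
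\end{quote}
\emph{Proof.} By Nielsen's theorem \cite{nielsen99} the conversion is possible exactly when $p$ is majorized by $p'$, so only the first claim needs proof. Theorem~1 with $\alpha=1$ gives $D^2=1-g$, where
\begin{equation}
g=\max\{2s^TMs-\|\sigma(M)\|^2:\ M\in{\rm CP}_r,\ e^TMe\le1\} .
\end{equation}
The maximizer is unique, so by Danskin's theorem $g$ is continuously differentiable for $p_i>0$. With $G=2M$ and $\ell=Gs\ge0$ we have $\partial g/\partial p_i=\ell_i/s_i$. Also, $g$ is symmetric and continuous. By the Schur-Ostrowski criterion \cite{marshall11} it suffices to show, for any two indices, called 1 and 2, that
\begin{equation}\label{goal}
s_1>s_2>0\quad\Longrightarrow\quad \ell_1/s_1\ge\ell_2/s_2 .
\end{equation}
We may assume $\ell_2>0$.

Write $G=\sum vv^T$ with $v\ge0$. By Eq.~(\ref{W}) each $v$ minimizes the form $W$ on the orthant, so $Wv\ge0$ and $v_i(Wv)_i=0$. Hence $WG\ge0$, with zero diagonal. With $E_{ij}=(G^2)_{ij}-\frac12G_{ii}G_{ij}$ and $R=\mu Ge\ge0$ this reads
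\begin{equation}\label{rows}
s_i\ell_j\le E_{ij}+R_j,\qquad\mbox{with equality for }i=j .
\end{equation}
Put $\delta=s_1-s_2>0$. Taking differences in Eq.~(\ref{rows}) gives
\begin{equation}\label{diffs}
\delta\,\ell_2\le E_{12}-E_{22},\qquad \delta\,\ell_1\ge E_{11}-E_{21} .
\end{equation}
Row 2 of $G$ is nonzero, so $E_{22}>0$ and $\tau=E_{12}/E_{22}>1$. From $E_{22}\le s_2\ell_2$ and the first inequality we get $s_1\le\tau s_2$. It remains to show $\ell_1\ge\tau\ell_2$.

Let $a=G_{11}$, $b=G_{22}$, $c=G_{12}$, and let $g_1,g_2$ be rows 1 and 2 of $G$ without their first two entries. Then
\begin{align}
E_{11}&=\tfrac12a^2+c^2+|g_1|^2, & E_{12}&=\tfrac12ac+bc+g_1\cdot g_2,\nonumber\\
E_{22}&=\tfrac12b^2+c^2+|g_2|^2, & E_{21}&=ac+\tfrac12bc+g_1\cdot g_2 .
\end{align}
Using Eq.~(\ref{diffs}) and $E_{12}=\tau E_{22}$ we find
\begin{align}
\delta(\ell_1-\tau\ell_2)&\ge E_{11}-E_{21}-(2\tau-1)E_{12}+\tau^2E_{22}\nonumber\\
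&=|g_1-\tau g_2|^2+\tfrac12\big(a-(\tau+1)c\big)^2+\tfrac12(\tau b-2c)^2\nonumber\\
&\quad+\tfrac12(\tau-1)^2c^2+\tfrac12c\,(a+b-4c) .
\end{align}
The last term is nonnegative as well. Indeed, if $c>0$, some $v$ has $v_1,v_2>0$. The form $W$ vanishes at $v$ and is nonnegative at $v\pm t(e_1-e_2)$ for small $t$. Hence
\begin{equation}
0\le W_{11}+W_{22}-2W_{12}=\tfrac12(a+b)-2c-\delta^2 .
\end{equation}
This proves Eq.~(\ref{goal}). \finis

\section{Explicit Solutions in Arbitrary Dimensions}\label{secexpl}

\subsection{A Separability Result for the Spectral Candidate}

The eigenvalues $\lambda$ of $\Psi^\Gamma$ are $s_i^2$, then $\pm s_is_j$ for $i<j$ (with eigenvectors $\ket{ij}\pm\ket{ji}$), and $n-r^2$ zeros. The candidate of Ref.~\cite{vdm02} is
\begin{equation}\label{cand}
\hat\rho=\big[(\alpha\Psi^\Gamma-\mu\id)_+\big]^\Gamma,\qquad\mbox{with $\mu$ fixed by}\quad\sum_\lambda(\alpha\lambda-\mu)_+=1 .
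\end{equation}
It is the nearest unit-trace operator to $\rho_\alpha$ whose partial transpose is positive. So if $\hat\rho$ is separable, it is both the nearest separable and the nearest PPT state. In that case $A_{opt}=(\hat\rho-\alpha\Psi+\mu\id)/D$ for entangled $\rho_\alpha$, and
\begin{equation}\label{Dspec}
D(\rho_\alpha)^2=\alpha^2-\frac{(1-\alpha)^2}{n}-2\mu-\sum_\lambda(\alpha\lambda-\mu)_+^2 .
\end{equation}
The sum in Eq.~(\ref{cand}) equals $\alpha/\alpha_0$ at $\mu=0$, so $\mu>0$ exactly when $\alpha>\alpha_0$. To decide separability we need the following lemma.
\begin{quote}
\textbf{Lemma.} Let $\Delta$ be diagonal with positive entries $\delta_j$, and let $a\ge0$, $b>0$ be vectors. If $G=\Delta+ab^T+ba^T\succeq0$, then $G$ is completely positive.
\end{quote}
\emph{Proof.} After a diagonal congruence we have $b=e$. If $a$ is a multiple of $e$, the claim is clear. Otherwise $ae^T+ea^T$ has a negative eigenvalue. Scaling $\Delta$ down only removes a completely positive term, so we may assume $Gz=0$ for some $z\neq0$. From $z^T\Delta z=-2(e\cdot z)(a\cdot z)$ we see that $e\cdot z\ne0$. Normalize $e\cdot z=-1$ and put $\tau=a\cdot z>0$. Then
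\begin{equation}\label{param}
a_j=\tau+\delta_jz_j,\qquad\sum_j\delta_jz_j^2=2\tau,\qquad G=\sum_j\delta_j(e_j+z_je)(e_j+z_je)^T .
\end{equation}

Now fix $z$ and $\tau$, and let $\delta\ge0$ vary subject to $\sum_j\delta_jz_j^2=2\tau$ and $a_j:=\tau+\delta_jz_j\ge0$. The matrix $G$ in Eq.~(\ref{param}) is linear in $\delta$ and positive semidefinite, and it keeps the form $\Delta+ae^T+ea^T$. Indices with $z_j=0$ only add a nonnegative diagonal, so we set their $\delta_j$ to zero. The admissible $\delta$ then form a polytope, and it suffices to treat its vertices.

At a vertex all indices but at most one have $\delta_j=0$ or $a_j=0$. The rows of $G$ with $\delta_j=0$ are all equal. Let $T=\{j:a_j=0\}$. If $T$ is empty, $G$ has at most two distinct rows. Otherwise put $\pi_j=\delta_j^{-1}/\sum_{l\in T}\delta_l^{-1}$ for $j\in T$, and note that $G_{TT}$ is diagonal and $G_{jl}=a_l$ for $j\in T$, $l\notin T$. Let $G^{(j)}$ agree with $G$ on $T^c\times T^c$, have the entries of row and column $j$ equal to those of $G$ divided by $\pi_j$, and vanish elsewhere. Then $G=\sum_{j\in T}\pi_jG^{(j)}$. The Schur complement of $G^{(j)}_{jj}$ in $G^{(j)}$ equals that of $G_{TT}$ in $G$, so $G^{(j)}\succeq0$. Thus each $G^{(j)}$ is doubly nonnegative with at most three distinct nonzero rows. Such matrices are completely positive, because ${\rm DNN}_3={\rm CP}_3$. \finis

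\begin{quote}
\textbf{Theorem 3.} Let $\mu$ and $\hat\rho$ be given by Eq.~(\ref{cand}).

(a) Let $\alpha>\alpha_0$. Put $x_i=s_i\sqrt{\alpha/\mu}$, and let $k$ be the number of indices with $x_i>1$. Then $\hat\rho$ is separable if and only if it is positive. This holds if and only if
\begin{equation}\label{crit}
x_1x_{k+1}\le1\qquad\mbox{and}\qquad\sum_{i\le k}\frac{x_i+1}{x_i-1}\ \sum_{i\le k}\frac{x_i-1}{x_i+1}\le(k+2)^2 ,
\end{equation}
where $x_{r+1}=0$. In this case, with $S_m=\sum_{i\le k}s_i^m$,
\begin{align}
\mu&=\frac{\alpha(S_1^2+S_2)-2}{k(k+1)},\nonumber\\
D(\rho_\alpha)^2&=\alpha^2-\frac{(1-\alpha)^2}{n}-\frac{\alpha^2}{2}(S_2^2+S_4)+\frac{k(k+1)}2\,\mu^2 .\label{closed}
\end{align}

(b) Let $\alpha\le\alpha_0$. Let $n_+$ and $n_-$ count the indices $i\le r$ with $\alpha s_i^2>|\mu|$ and $\alpha s_i^2<|\mu|$, respectively. If $n_+n_-\le4$, then $\hat\rho$ is separable and $D$ is given by Eq.~(\ref{Dspec}).
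\end{quote}
\emph{Proof.} (a) Here $\hat\rho=\sigma(\mu G/2)$, with $G_{ij}=(x_ix_j-1)_+$ for $i\ne j$ and $G_{ii}=2(x_i^2-1)_+$. So $\hat\rho$ is positive exactly when $G\succeq0$. The rows $i>k$ must then vanish, which is the first condition in Eq.~(\ref{crit}). The remaining block is
\begin{equation}
\diag(x_i^2-1)+xx^T-J=\diag(x_i^2-1)+ab^T+ba^T,\qquad a=\tfrac12(x-e),\quad b=x+e .
\end{equation}
It is congruent to $\id+\frac12(uw^T+wu^T)$, where $u_i=1/w_i=\sqrt{(x_i-1)/(x_i+1)}$. This matrix is positive semidefinite exactly when $1+\frac12(k-|u||w|)\ge0$, which is the second condition. By the Lemma, $G$ is then completely positive. Eq.~(\ref{closed}) follows from Eqs.~(\ref{cand}) and (\ref{Dspec}) by summing over $i\le j\le k$.

(b) Put $\nu=-\mu\ge0$ and $y=\sqrt\alpha\,s$. Then $\hat\rho$ equals $\sigma(M)$ plus a nonnegative combination of projectors $\ket{ij}\bra{ij}$, where
\begin{equation}
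M_{ii}=y_i^2+\nu,\qquad M_{ij}=\tfrac12\big(y_iy_j+\min(y_iy_j,\nu)\big)\quad(i\ne j) .
\end{equation}
With $m_i=\min(y_i,\sqrt\nu)$ we can write
\begin{equation}
2M=yy^T+mm^T+\diag(y_i^2-m_i^2)+(2\nu\id+E) .
\end{equation}
Here $0\le E_{ij}\le\nu$, and $E_{ij}=E_{ji}$ can be nonzero only for pairs with $y_i>\sqrt\nu>y_j$. If such pairs exist, put $\gamma^2=2/n_-$ and subtract from $2\nu\id+E$, for each pair, the matrix $E_{ij}(\gamma e_i+e_j/\gamma)(\gamma e_i+e_j/\gamma)^T$. The remainder is diagonal, and it is nonnegative because $n_+n_-\le4$. Hence $M\in{\rm CP}_r$. \finis

\subsection{Examples}

For a pure state with $k=r$ satisfying Eq.~(\ref{crit}), the result is
\begin{equation}
D(\Psi)^2=\frac{1-\sum_is_i^4}{2}+\frac{\big[(\sum_is_i)^2-1\big]^2}{2r(r+1)} .
\end{equation}
For $r=2$ this is the formula $\frac43s_1^2s_2^2$ of Ref.~\cite{witte99}. For $r=3$ it is the corresponding formula for two qutrits.

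For isotropic states in dimension $d$, the conditions of Theorem~3 always hold. We recover $D=\frac{\sqrt{d^2-1}}{d}\big(\alpha-\frac1{d+1}\big)$ for $\alpha>\frac1{d+1}$ \cite{bdhk05}. Since $D$ is convex, Theorem~2 then gives the sharp bound $D(\rho)^2\le(d-1)/(d+1)$ for all states, where $d=\min(d_A,d_B)$.

\subsection{Increase on Average}

A measure that is monotone on average must be concave in $p$ on pure states \cite{vidal00}. The closed formula shows that $D$ is not.
\begin{quote}
\textbf{Proposition.} There are a pure state and a local two-outcome measurement which increases both $D$ and $D^2$ on average.
\end{quote}
\emph{Proof.} Let $p(t)$ have the entries $p_1=16/21$ and $p_2=t$, followed by $m$ entries equal to $(5/21-t)/m$. Put
\begin{equation}
\mu(t)=\tfrac13\big(p_1+t+\sqrt{p_1t}-1\big),\qquad F(t)=1-\tfrac12\big[(p_1+t)^2+p_1^2+t^2\big]+3\mu(t)^2 .
\end{equation}
At $t=1/21$ we have $\mu=0$, $\mu'=1$, $F=8/21$, $F'=-6/7$ and $F''=4$. Thus $F''>0$ and $2FF''>F'^2$ there.

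Choose a short compact interval slightly to the right of $1/21$. On it $F$ and $\sqrt F$ are strictly convex, $0<\mu<t$, and $4(p_1-\mu)(t-\mu)>(\sqrt{p_1t}-\mu)^2$. For large $m$ we also have $s_1s_3\le\mu$ on the whole interval. Then Theorem~3(a) applies with $k=2$ and gives $D^2=F$.

For $t\pm h$ in the interval, the local Kraus operators $\diag\big(\sqrt{p_i(t\pm h)/(2p_i(t))}\big)$ form a measurement. It produces the states with spectra $p(t\pm h)$, each with probability $\frac12$. Strict convexity gives the claim. \finis

\section{Schmidt Rank up to Four}\label{secfour}

For $r\le4$ we have ${\rm CP}_r={\rm DNN}_r$, so the problem in Theorem~1 is a semidefinite program for an $r\times r$ matrix. This does not yet settle the comparison with PPT states, whose coherences may be negative.
\begin{quote}
\textbf{Theorem 4.} If $r\le4$, then for all $\alpha\in[0,1]$ and all ambient dimensions the nearest PPT state to $\rho_\alpha$ is separable.
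\end{quote}
\emph{Proof.} For $\alpha\le\alpha_0$ this is Theorem~3(b), since $n_++n_-\le4$. Let $\alpha>\alpha_0$.

For a PPT state $\omega$, the matrix $M_{ij}={\rm Re}\,\bra{ii}\omega\ket{jj}$ is positive semidefinite. Positivity of $\omega^\Gamma$ gives $\bra{ij}\omega\ket{ij}\bra{ji}\omega\ket{ji}\ge M_{ij}^2$. Hence $\sum|M_{ij}|\le1$ and $\|\omega-\alpha\Psi\|^2\ge f(M)$. It is therefore enough to show that the minimizer $M$ of $f$ on $\{M\succeq0,\ \sum|M_{ij}|\le1\}$ is entrywise nonnegative. It is then completely positive and coincides with the minimizer in Theorem~1.

Suppose that $M$ has a negative entry. The multiplier $\mu$ of the constraint $\sum|M_{ij}|\le1$ is positive, since otherwise $M=M^0$. Put $G=2M/\mu$ and $x=s\sqrt{\alpha/\mu}$, and discard the indices whose rows in $G$ vanish. The KKT conditions give $Z\succeq0$ with $GZ=0$ and
\begin{equation}\label{signed}
G=K+\diag\,K-C-\id,\qquad K=xx^T+Z .
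\end{equation}
Here $|C_{ij}|\le1$, and $C_{ij}$ is the sign of $G_{ij}$ whenever $G_{ij}\ne0$. In particular, nonzero entries of $G$ have the same sign as the entries of $K$, and
\begin{equation}\label{neg}
G_{ij}<0\quad\Longrightarrow\quad Z_{ij}<-1 .
\end{equation}

\emph{Step 1.} We claim that, after relabeling, $G_{12}<0$ and there is a vector $\zeta$ with
\begin{equation}\label{zeta}
\zeta\zeta^T\preceq Z,\qquad\zeta_1\zeta_2<-1,\qquad \zeta_i\zeta_j<0\ \mbox{ whenever }G_{ij}<0 .
\end{equation}
If $Z$ has rank one, write $Z=\zeta\zeta^T$ and use Eq.~(\ref{neg}).

Otherwise $G$ has rank at most two, so $G_{ij}=b_i\cdot b_j$ with $b_i\in\mathbb R^2$. From $GZ=0$ we get $x_i(Gx)_i=\sum_jG_{ij}K_{ij}>0$, so the $b_i$ lie in an open half-plane. As $G$ has a negative entry, its rank is two. Hence there are four indices, and $Z_{ij}=z_i\cdot z_j$ with vectors $z_i$ spanning $\mathbb R^2$.

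Let $b_1,b_2$ be the two outermost vectors. Then $G_{12}<0$, and $b_3,b_4$ are nonnegative combinations of $b_1,b_2$. The relation $\sum_iz_ib_i^T=0$ now shows that $-z_1$ and $-z_2$ are nonnegative combinations of $z_3,z_4$, which must therefore be independent. Label 3 and 4 so that $z_3,-z_1,-z_2,z_4$ occur in this angular order. Since $z_1\cdot z_2<0$, the vectors $z_1$ and $-z_2$ enclose an acute angle $\chi$. By the ordering, $-z_3$ and $z_4$ lie in this acute sector.

Let $\zeta_i$ be the component of $z_i$ along the bisector of the sector. Then $\zeta\zeta^T\preceq Z$, and $\zeta_1,\zeta_4>0>\zeta_2,\zeta_3$. Also $Z_{14},Z_{23}>0$, so $G_{14},G_{23}\ge0$ by Eq.~(\ref{neg}). Finally,
\begin{equation}
|\zeta_1\zeta_2|=|z_1||z_2|\cos^2(\chi/2)\ge|z_1||z_2|\cos\chi=|Z_{12}|>1 .
\end{equation}
This proves Eq.~(\ref{zeta}).

\emph{Step 2.} Eq.~(\ref{zeta}) implies $G\zeta=0$. For any index set $U$ containing 1 but not 2,
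\begin{equation}
0\le\sum_{i,j\in U}G_{ij}\zeta_i\zeta_j=-\sum_{i\in U,\ j\notin U}G_{ij}\zeta_i\zeta_j .
\end{equation}
Since $G_{12}\zeta_1\zeta_2>0$, some pair across the cut has $G_{ij}\zeta_i\zeta_j<0$. By Eq.~(\ref{zeta}) such a pair has $G_{ij}>0$ and $\zeta_i\zeta_j<0$. Thus 1 and 2 are joined by a path of such pairs. The signs of $\zeta$ alternate along the path and $G_{12}<0$, so the path has length three, say $1,3,4,2$. Hence $C_{13}=C_{34}=C_{42}=1$ and $C_{12}=-1$, while $\zeta_1\zeta_4>0$ and $\zeta_2\zeta_3>0$.

Put $P=\zeta_1^2+\zeta_2^2>2$ and $Q=\zeta_3^2+\zeta_4^2$. Then
\begin{equation}
\zeta^TC\zeta\le\Big(\sum_i\zeta_i\Big)^2-4\zeta_1\zeta_2\le2(\zeta_1+\zeta_2)^2+2(\zeta_3+\zeta_4)^2-4\zeta_1\zeta_2\le2P+2Q .
\end{equation}
Inserting this and $K\succeq\zeta\zeta^T$ into Eq.~(\ref{signed}) gives
\begin{equation}
0=\zeta^TG\zeta\ge(P+Q)^2+\tfrac12P^2-3(P+Q)\ge\tfrac32P(P-2)+Q(2P-3)>0,
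\end{equation}
a contradiction. \finis

\section{Schmidt Rank Five and Higher}\label{secfive}

The cones ${\rm CP}_r$ and ${\rm DNN}_r$ differ for $r\ge5$, but the matrices projected in Theorem~1 are very special. We now show that the difference is nevertheless visible from pure states.
\begin{quote}
\textbf{Theorem 5.} Let $5\le r\le\min(d_A,d_B)$ and $2/3<\alpha\le1$. There is a nonempty open set of Schmidt vectors of rank $r$ for which the nearest PPT state to $\rho_\alpha$ is bound entangled and $A_{opt}$ is indecomposable. For $\alpha=1$ and $r=5$ such vectors occur arbitrarily close to the direction $(\kappa,\kappa,1,1,1)$, where $\kappa=(3+\sqrt{21})/2$.
\end{quote}
\emph{Proof.} The distances to $S$ and to the PPT states are continuous. A strict inequality between them therefore survives small perturbations, including the addition of small Schmidt coefficients. So it suffices to find one example with $r=5$ for each $\alpha$.

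\emph{Step 1: Reformulation.} For $x\in\mathbb R^5$ with positive entries, let $G(x)$ minimize
\begin{equation}
\tfrac14\sum_iG_{ii}^2+\tfrac12\sum_{i\ne j}G_{ij}^2-x^TGx+e^TGe
\end{equation}
on ${\rm DNN}_5$. This is a projection in a weighted Euclidean norm, so $G(x)$ is unique and continuous in $x$. It is characterized by the existence of $Z\succeq0$ and $N\ge0$, with $\diag\,N=0$, such that
\begin{equation}\label{kkt}
G-\tfrac12\diag\,G-xx^T+J=Z+N,\qquad ZG=0,\qquad N_{ij}G_{ij}=0 .
\end{equation}
For $G=G(x)\neq0$ put
\begin{equation}\label{back}
\mu=\frac{2}{e^TGe},\qquad\alpha(x)=\mu|x|^2,\qquad s=\frac{x}{|x|},\qquad M=\frac\mu2G .
\end{equation}
By Eq.~(\ref{kkt}), $M$ minimizes $f$ on $\{M\in{\rm DNN}_5:e^TMe\le1\}$ for $\alpha=\alpha(x)$. Since $e^TMe=1$, Eq.~(\ref{M0}) forces $\alpha(x)\ge\alpha_0$.

Suppose that $\alpha(x)\le1$ and $G(x)\notin{\rm CP}_5$. By Theorem~1 and strict convexity, the PPT state $\sigma(M)$ is then strictly nearer to $\rho_\alpha$ than $\rho_0$. So the nearest PPT state is entangled. Moreover, $A_{opt}$ is negative on some PPT state, since otherwise $\rho_0$ would pass the test (\ref{test}) for the PPT set. It remains to find such an $x$ with $\alpha(x)$ equal to the given $\alpha$.

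\emph{Step 2: A family of exact solutions.} Let $X$ range over a compact interval $I\subset(1,\infty)$. Put $L=\sqrt{X^2-1}$ and $\varphi=\arccos(1/X)$. Define five plane vectors $y_i=(x_i,z_i)$ by
\begin{align}
y_p&=\big(X+\varepsilon L(X\tau_p+w_p/X),\ -\varepsilon w_p/X\big), && p=1,2,\nonumber\\
y_q&=\sqrt{1+\varepsilon^2h_q}\,\big(\cos(\varphi-\varepsilon\theta_q),\ \sin(\varphi-\varepsilon\theta_q)\big), && q=3,4,5,
\end{align}
with $w_1=4$, $w_2=2$, $\theta_3=3$ and $\theta_4=-3$. The quantities $H_{ij}=y_i\cdot y_j-1$ satisfy
\begin{align}
H_{pp'}&=L^2+O(\varepsilon),\qquad H_{pq}=\varepsilon L(\tau_p+\theta_q)+O(\varepsilon^2),\nonumber\\
H_{qq'}&=\tfrac12\varepsilon^2\big[h_q+h_{q'}-(\theta_q-\theta_{q'})^2\big]+O(\varepsilon^4) .
\end{align}
Let $G^0$ be the symmetric matrix with $G^0_{ii}=2H_{ii}$ for $i\le4$, with $G^0_{ij}=H_{ij}$ for $ij=12,13,14,23,24$, and with all other entries zero. We fix the six unknowns $\tau_1,\tau_2,h_3,h_4,\theta_5,h_5$ by the six equations
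\begin{equation}\label{six}
(G^0z)_i=0\quad(i\le4),\qquad H_{15}=0,\qquad H_{45}=0 .
\end{equation}
Divide these by $\varepsilon,\varepsilon,\varepsilon^2,\varepsilon^2,\varepsilon,\varepsilon^2$, respectively. They then extend smoothly to $\varepsilon=0$, where up to nonzero factors they read
\begin{gather}
2\tau_1=2w_1+w_2,\qquad2\tau_2=w_1+2w_2,\qquad2h_q=\sum_pw_p(\tau_p+\theta_q)\quad(q=3,4),\nonumber\\
\theta_5=-\tau_1,\qquad h_5=(\theta_4-\theta_5)^2-h_4 .
\end{gather}
This system is triangular with nonsingular Jacobian, and its solution is
\begin{equation}
(\tau_1,\tau_2,h_3,h_4,\theta_5,h_5)=(5,4,23,5,-5,-1) .
\end{equation}
By the implicit function theorem, Eq.~(\ref{six}) has a solution for small $\varepsilon>0$, continuous in $X\in I$. To leading order, uniformly on $I$,
\begin{align}
(H_{13},H_{23},H_{14},H_{24},H_{25})&\simeq\varepsilon L\,(8,7,2,1,-1),\nonumber\\
(H_{33},H_{44},H_{55},H_{34},H_{35})&\simeq\varepsilon^2\,(23,5,-1,-4,-21) .
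\end{align}
We take $\varepsilon$ so small that these signs hold. Since $2\cdot23<8\cdot7$, we may also assume
\begin{equation}\label{key}
G^0_{12}G^0_{33}<G^0_{13}G^0_{23} .
\end{equation}

Consider the Schur complement of the diagonal block $\{3,4\}$ in the upper $4\times4$ block of $G^0$. It annihilates $(z_1,z_2)$, whose entries have equal signs, and its off-diagonal entry is negative by Eq.~(\ref{key}). So it is positive semidefinite of rank one. Therefore $G^0\in{\rm DNN}_5$ has rank three, and its kernel is spanned by $z$ and $e_5$. Eq.~(\ref{kkt}) holds with
\begin{equation}\label{ZN}
Z^0=zz^T+|H_{55}|\,e_5e_5^T,\qquad N^0_{ij}=(-H_{ij})_+\quad(i\ne j) .
\end{equation}
Hence $G(x)=G^0$.

\emph{Step 3: Increasing the smallest coefficient.} Put $x^\eta=x+\eta e_5$ with $\eta\ge0$, and suppose that the fifth row of $G(x^\eta)$ vanishes. On such matrices the objective does not involve $x_5$, so $G(x^\eta)=G^0$. In any decomposition (\ref{kkt}), the columns of $Z$ lie in the kernel of $G^0$. Comparing diagonals gives $Z_{ij}=z_iz_j$ for $i,j\le4$, and $Z_{j5}=\beta z_j$ for some $\beta$. As $H_{15}=H_{45}=0$, we get
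\begin{equation}
0\le N_{j5}=-\eta x_j-(\beta-z_5)z_j\qquad(j=1,4) .
\end{equation}
Because $z_1<0<z_4$, this forces $\eta=0$ and $\beta=z_5$. We conclude that the fifth row of $G(x^\eta)$ is nonzero for $\eta>0$, and that Eq.~(\ref{ZN}) is the only decomposition at $\eta=0$.

\emph{Step 4: Failure of complete positivity.} We claim that $G(x^\eta)\notin{\rm CP}_5$ for all $X\in I$ and all sufficiently small $\eta>0$. Otherwise there is a sequence of completely positive matrices $G=G(x^\eta)$ along which $\eta\to0$ and $X$ converges. The corresponding $Z$ and $N$ are bounded, because the diagonal of $Z$ is fixed by Eq.~(\ref{kkt}). By Step~3 they converge to $Z^0$ and $N^0$. Far enough along the sequence we therefore have:
\begin{itemize}
\item $N_{25},N_{34},N_{35}>0$, so that $G_{25}=G_{34}=G_{35}=0$;
\item the block of $Z$ on $\{1,4,5\}$ has rank at least two, so that $G$ has rank at most three;
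\item $G_{33}>0$, $G_{24}>0$ and $G_{12}G_{33}<G_{13}G_{23}$.
\end{itemize}
Write $G=\sum vv^T$ with $v\ge0$. By Step~3 some $v$ has $v_5>0$. Every such $v$ has $v_2=v_3=0$ and $Zv=0$, so it lies in the kernel of the block of $Z$ on $\{1,4,5\}$. All these vectors are thus proportional.

Removing them leaves a completely positive matrix $R$ with zero fifth row and rank at most two. Its rows 2 and 3 are those of $G$. In particular $R_{34}=0$ and $R_{33}>0$, and $R_{24}>0$ implies $R_{44}>0$. The Schur complement of the block $\{3,4\}$ in $R$ must vanish, so
\begin{equation}
G_{12}=\frac{G_{13}G_{23}}{G_{33}}+\frac{R_{14}R_{24}}{R_{44}}\ge\frac{G_{13}G_{23}}{G_{33}} .
\end{equation}
This contradicts the third item and proves the claim.

\emph{Step 5: Normalization.} As $\varepsilon\to0$ we have $x\to(X,X,1/X,1/X,1/X)$ and $e^TG^0e\to6L^2$. By Eq.~(\ref{back}), uniformly on $I$,
\begin{equation}\label{limit}
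\alpha(x)\to\frac{2X^2+3X^{-2}}{3(X^2-1)} .
\end{equation}
The right-hand side decreases strictly from $\infty$ to $2/3$ on $(1,\infty)$. Let $I$ be any small interval around the point where it equals the given $\alpha$. Choose first $\varepsilon$ and then $\eta>0$ small. Then $\alpha(x^\eta)-\alpha$ has opposite signs at the ends of $I$, so it vanishes for some $X\in I$. By Step~4 this is the required example. For $\alpha=1$, Eq.~(\ref{limit}) gives $X^4-3X^2-3=0$, that is, $X^2=\kappa$. \finis

\section{Conclusions}

We have extended the exact treatment of the Hilbert-Schmidt measure from isotropic states and pure states of Schmidt rank two to all bipartite pure states. The nearest separable state and the optimal witness are determined by one completely positive matrix whose size is the Schmidt rank. Up to rank four this matrix solves a small semidefinite program, and the PPT criterion gives the exact distance at every noise level. Rank five is the first at which the nearest PPT state to a pure state can be bound entangled. On pure states of any rank, the measure respects deterministic LOCC conversions but is not monotone on average.

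Two limitations remain. For $r\ge5$, outside the region of Theorem~3, our solution is a convex program over completely positive matrices, and we claim neither a closed form nor an efficient algorithm for it. In the strong-noise regime $\alpha<\alpha_0$ we have determined the nearest separable state only under the condition $n_+n_-\le4$, which includes all ranks up to four and all flat Schmidt spectra.

\end{document}
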